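\documentclass[parskip=half]{scrartcl}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\renewcommand{\d}{\mathrm d}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\KK}{\mathbb K}
\newcommand{\cK}{\mathcal K}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cJ}{\mathcal J}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fk}{\mathfrak k}
\newcommand{\aut}{\mathfrak{aut}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Isom}{Isom}
\DeclareMathOperator{\Heis}{Heis}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\dv}{div}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{mydef}[thm]{Definition}
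\newtheorem{rem}[thm]{Remark}

\title{The local isometry classification of supergravity c-map spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We classify the quaternionic K\"ahler c-map spaces up to local isometry, for every real value of the one-loop parameter $c$. The metric determines the sign of $c$ and, up to conjugation, the underlying special K\"ahler geometry. For $c\neq0$ we find all local isometries and show that the c-map raises the cohomogeneity by exactly one, whereas for $c=0$ it preserves it. As an application, a complete quaternionic K\"ahler manifold of finite volume which is locally a c-map space is locally symmetric.
\end{abstract}

\tableofcontents

\section{Introduction}

The supergravity c-map \cite{FS} turns a projective special K\"ahler manifold $\bar M$ of complex dimension $n$ into a quaternionic K\"ahler manifold of real dimension $4n+4$. The one-loop deformation \cite{RSV,ACDM} places this manifold in a family $\bar N^c$, $c\in\RR$, which contains many complete examples \cite{CHM,CDS}. Lower bounds on the symmetry of $\bar N^c$ are well understood. The automorphisms of the conical special K\"ahler manifold $M$ over $\bar M$ lift to isometries, and they normalise a Heisenberg group acting along the fibres \cite{CDJL,CST21,CRT,MS,CGT}. Hence, if the automorphisms have cohomogeneity $k$ on $\bar M$, then $\bar N^c$ has cohomogeneity at most $k+1$, and at most $k$ when $c=0$ \cite[Corollary~3.18]{CST21}. Less is known in the opposite direction. For $c=0$ the Killing fields were analysed by de Wit, Vanderseypen and Van Proeyen \cite{dWVP,dWVVP}. For $c>0$, Cort\'es, Gil-Garc\'ia and Saha \cite{CGS}, extending \cite{CST22}, proved that $\bar N^c$ is never locally homogeneous. This fixes the cohomogeneity when $k=0$. As far as we know, the full isometry group of a deformed c-map space has been determined only for $n=0$ \cite{CST21}.

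In this paper we solve the local isometry problem for c-map spaces, with no assumption on $\bar M$ or on $c$. Write $\rho$ for the dilaton coordinate. We show in Theorem~\ref{main:thm} that \emph{two pointed c-map spaces are locally isometric if and only if the values of $c/\rho$ at the base points agree and the pointed special K\"ahler geometries are locally isomorphic or conjugate}. If $c\ne0$, every local isometry is moreover given by the explicit formula \eqref{standard:eq}. It follows that for $c\ne0$ the known algebra $\aut(M)\ltimes\mathfrak{heis}_{2n+3}$ contains all local Killing fields, and we also obtain the full isometry group, see Corollary~\ref{group:cor}. Both cohomogeneity bounds of \cite{CST21} turn out to be equalities, see Corollary~\ref{coh:cor}. This contains the main theorem of \cite{CGS}. Finally, Cort\'es, R\"oser and Thung \cite{CRT} constructed complete quotients of deformed c-map spaces with an end of finite volume. We prove in Corollary~\ref{vol:cor} that the total volume of a complete manifold modelled on a c-map space can be finite only in the locally symmetric case.

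Like \cite{CST22,CGS}, we start from the norm of the curvature tensor, but we do not compute it. We only use that it is a rational function of $\rho$ with a pole at $\rho=-2c$, a value which lies outside the manifold. Expanding formally at this pole, we approximate $\rho$ to arbitrary order by Riemannian invariants. This forces every Killing field to preserve $\rho$ when $c\ne0$, see Proposition~\ref{rho:prop}. When $c=0$ the dilaton is not intrinsic, and we prove instead that any two c-map presentations of a metric are conjugate under its isotropy group, see Proposition~\ref{conj:prop}.

\section{Background}

This section fixes a description of the c-map in which symplectic covariance is manifest, lists the known isometries, and collects some facts on Killing fields. We write $D$ for the Levi-Civita connection and $R(X,Y)=[D_X,D_Y]-D_{[X,Y]}$ for its curvature.

\subsection{Special K\"ahler geometry}

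For a real symplectic vector space $(V,\Omega)$ we denote by $\gamma(a,b)=-i\Omega(a,\bar b)$ the associated Hermitian form on $V_\CC$.

\begin{mydef}
A \emph{projective special K\"ahler (PSK) domain} consists of a connected and simply connected complex manifold $\bar M$ of dimension $n\ge0$, a real symplectic vector space $(V,\Omega)$ of dimension $2n+2$, and a holomorphic map $s\colon\bar M\to V_\CC$ such that, for all $m\in\bar M$,
\begin{itemize}
\item $\Lambda_m:=\CC s(m)+\d s(T_m\bar M)$ is a Lagrangian subspace of $V_\CC$,
\item $\gamma(s(m),s(m))>0$, and $\gamma$ is negative definite on the orthogonal complement of $s(m)$ in $\Lambda_m$.
\end{itemize}
Its K\"ahler metric $\bar g$ has the potential $\cK=-\log\gamma(s,s)$.
\end{mydef}

In particular $[s]\colon\bar M\to\mathbb P(V_\CC)$ is an immersion. The Lagrangian immersion $(z,m)\mapsto zs(m)$ induces a conical affine special K\"ahler structure $(g,J,\nabla,\xi)$ on $M=\CC^\times\times\bar M$, and every such structure is locally of this form \cite{ACD,CDS}. Thus our local statements apply to all PSK manifolds. Objects belonging to a second PSK domain will carry a prime.

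\begin{mydef}
A \emph{local equivalence} of sign $\epsilon=\pm1$ is a pair $(f,A)$, where $f$ is a diffeomorphism between simply connected domains in $\bar M$ and $\bar M'$ and $A\colon V\to V'$ is a linear isomorphism, such that
\[
A^*\Omega'=\epsilon\Omega,\qquad
[s'\circ f]=\begin{cases}[As]&\text{if }\epsilon=1,\\ [A\bar s]&\text{if }\epsilon=-1.\end{cases}
\]
It is an \emph{equivalence} if $f$ maps all of $\bar M$ onto $\bar M'$. The group of self-equivalences is denoted by $\Aut^\pm(M)$.
\end{mydef}

Equivalences are the same as isomorphisms $(M,g,J,\nabla,\xi)\to(M',g',\epsilon J',\nabla',\xi')$. The map $f$ is an isometry, holomorphic if $\epsilon=1$ and antiholomorphic if $\epsilon=-1$. The infinitesimal automorphisms form the Lie algebra
\[
\aut(M)=\{B\in\mathfrak{sp}(V)\mid Bs(m)\in\Lambda_m\text{ for all }m\}.
\]
By analyticity it does not change when $\bar M$ is shrunk. For $B\in\aut(M)$, the equation $Bs=\d s(\bar B)+\ell_Bs$ defines a real holomorphic vector field $\bar B$ and a holomorphic function $\ell_B$ on $\bar M$. If $f_t$ is the local flow of $\bar B$, then $(f_t,e^{tB})$ is a local equivalence.

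Complete $s_0=e^{\cK/2}s$ to a $\gamma$-orthonormal basis $s_0,\dots,s_n$ of $\Lambda_m$. We define quadratic forms on $V$, depending analytically on $m$, by
\[
h_0=2|\Omega(s_0,\cdot)|^2,\qquad h_1=2\sum_{j=1}^n|\Omega(s_j,\cdot)|^2,\qquad h=h_0+h_1.
\]
Since $V_\CC=\Lambda_m\oplus\bar\Lambda_m$, the forms $h_0$ and $h_1$ have ranks $2$ and $2n$, and $h$ is positive definite. All three are preserved by local equivalences.

\begin{lem}\label{imm:lem}
If $y\in T_m\bar M$ and $\partial_yh=0$, then $y=0$.
\end{lem}

\begin{proof}
The complex bilinear extension of $h$ satisfies $h(s,\cdot)=-i\Omega(s,\cdot)$. Differentiating along $y$, we get $h(b,\cdot)=-i\Omega(b,\cdot)$ for all $b\in\d s(y)+\CC s$. Choose such a $b$ which is $\gamma$-orthogonal to $s$. Then $\gamma(b,b)=h(b,\bar b)\ge0$, so $b=0$ and hence $y=0$.
\end{proof}

\subsection{Supergravity c-map and standard isometries}

For $c\in\RR$ let $I_c=(\max\{0,-2c\},\infty)$. The \emph{c-map space} of a PSK domain is the manifold $\bar N^c=\bar M\times I_c\times\RR\times V$, with points $(m,\rho,\phi,v)$, endowed with the real-analytic Riemannian metric
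\begin{equation}\label{metric:eq}
g^c=\frac{\d\rho^2}{\alpha}+\frac{\rho+c}{\rho}\,\bar g+\beta\,\theta^2+\frac{\rho+2c}{2\rho^2}\,h_0+\frac1{2\rho}\,h_1.
\end{equation}
Here $h_0$ and $h_1$ are evaluated on $\d v$ and, with $\d^c=i(\bar\partial-\partial)$,
\[
\alpha=4\rho^2\,\frac{\rho+c}{\rho+2c},\qquad
\beta=\frac1{4\rho^2}\,\frac{\rho+c}{\rho+2c},\qquad
\theta=\d\phi+\Omega(v,\d v)+c\,\d^c\cK.
\]

\begin{rem}
This is the one-loop deformed Ferrara--Sabharwal metric of \cite[Section~3.2]{CDS}. Indeed, locally one can take $\Omega=\sum\d\zeta^I\wedge\d\tilde\zeta_I$ and $s=(X^I,-F_I)$ for a prepotential $F$, since a holomorphic rescaling of $s$ is absorbed by a shift of $\phi$. If $\mathcal N$ is the period matrix defined there, then $s_0,\bar s_1,\dots,\bar s_n$ is a $\gamma$-orthonormal basis of the graph of $-\mathcal N$. Hence $h$ is the form called $\hat H$ there. The c-map space of a general PSK manifold is obtained by gluing these local models \cite{CHM,CDS}.
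\end{rem}

\begin{thm}[\cite{FS,ACDM}]\label{QK:thm}
The metric $g^c$ is quaternionic K\"ahler of negative scalar curvature. For its quaternionic structure $\cQ$, the quaternionic span of $\d\rho$ is spanned by $\d\rho$, $\theta$ and the real and imaginary parts of $\Omega(s,\d v)$.
\end{thm}

We need the second assertion only for $c=0$, where it is read off from the quaternionic coframe of \cite{FS}.

Let $(f,A)$ be a local equivalence of sign $\epsilon$, and let $a>0$, $c'=ac$ and $w\in V'$. The one-form $\epsilon\,\d^c\cK-f^*\d^c\cK'$ is closed, so there is a function $\chi$ on the domain of $f$, unique up to a constant, with $\d\chi=c'(\epsilon\,\d^c\cK-f^*\d^c\cK')$. The map
\begin{equation}\label{standard:eq}
\Phi(m,\rho,\phi,v)=\big(f(m),\ a\rho,\ a\epsilon\phi-\sqrt a\,\Omega'(w,Av)+\chi(m),\ \sqrt a\,Av+w\big)
\end{equation}
satisfies $\Phi^*\theta'=a\epsilon\theta$, and this equation determines its third component up to a constant. By \eqref{metric:eq}, $\Phi$ is an isometry between open subsets of $\bar N^c$ and $\bar N'^{c'}$.

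\begin{mydef}
The maps \eqref{standard:eq} and their germs are called \emph{standard}.
\end{mydef}

Compositions and inverses of standard maps are standard. Taking for $(f,A)$ the identity, we obtain the \emph{dilations} $\bar N^c\to\bar N^{ac}$ (for $w=0$, $\chi=0$) and the \emph{translations} (for $a=1$). The translations form a Heisenberg group $\Heis_{2n+3}$ acting simply transitively on $\RR\times V$. Its algebra $\fh$ of Killing fields is spanned by
\[
Z=\partial_\phi,\qquad Y_w=\partial_w-\Omega(w,v)Z\quad(w\in V).
\]
For $B\in\aut(M)$ we have $\bar B\cK=2\operatorname{Re}\ell_B$, so $\mathcal L_{\bar B}\d^c\cK=2\,\d\operatorname{Im}\ell_B$. Therefore
\[
X_B=\bar B+\partial_{Bv}-2c\,(\operatorname{Im}\ell_B)Z
\]
preserves $\theta$ and is a Killing field. The field $Z$ commutes with all of these, and
\begin{equation}\label{brackets:eq}
[Y_w,Y_{w'}]=2\Omega(w,w')Z,\qquad[X_B,Y_w]=-Y_{Bw},\qquad[X_B,X_{B'}]=-X_{[B,B']}.
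\end{equation}
The last identity holds because $(\ell_B,\bar B)$ is the pullback of the linear vector field $B$ under the immersion $(z,m)\mapsto e^zs(m)$. So these fields span a copy of $\aut(M)\ltimes\mathfrak{heis}_{2n+3}$. This is the algebra of symmetries found in \cite{CST21,CRT,MS,CGT}.

\subsection{Killing fields and quaternionic structures}

Let $p$ be a point of a real-analytic Riemannian manifold and $\fg$ the Lie algebra of germs of Killing fields at $p$. We use the following classical facts, see \cite[Chapter~VI]{KN} and \cite{N}.

Killing fields and isometries are analytic. On a connected and simply connected manifold, every element of $\fg$ extends to a global Killing field. The group $K$ of germs of isometries fixing $p$ is identified with the stabiliser in $\mathrm O(T_p)$ of all the tensors $(D^jR)_p$. It is thus compact, with Lie algebra $\fk=\{X\in\fg\mid X_p=0\}$.

A field $X\in\fg$ is determined by its \emph{jet} $(X_p,(DX)_p)$ and satisfies $D_Y(DX)=R(Y,X)$. Together with the first Bianchi identity this gives the following rule: if $E\in\fg$ has jet $(e,0)$ and $X\in\fg$ has jet $(x,\Xi)$, then
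\begin{equation}\label{jet:eq}
[E,X]\ \text{ has jet }\ (\Xi e,\,R(e,x)).
\end{equation}

A metric may be quaternionic K\"ahler in more than one way, as the real Grassmannians of four-planes show. The next lemma, which is essentially well known, deals with this.

\begin{lem}\label{Q:lem}
Let $\cQ,\cQ'$ be quaternionic K\"ahler structures near $p$ for the same metric, of non-zero scalar curvature and dimension $4d\ge8$. Then local flows of Killing fields preserve $\cQ$, and some element of $K$ maps $\cQ$ to $\cQ'$.
\end{lem}

\begin{proof}
The curvature operator acts on $\cQ_p\subset\mathfrak{so}(T_p)$ as a non-zero constant, which depends only on the dimension and the scalar curvature \cite[Chapter~14]{Besse}. So $\cQ_p$ lies in the local holonomy algebra, and is a simple ideal of it. There are only finitely many such ideals, which proves the first claim.

If $\cQ\ne\cQ'$, the two ideals commute and generate a representation of $\mathbb H\otimes\mathbb H=\operatorname{End}(\RR^4)$. Hence $T_p=\RR^4\otimes\RR^d$ with $\cQ_p\oplus\cQ'_p=\mathfrak{so}(4)$, and the holonomy algebra lies in $\mathfrak{so}(4)\oplus\mathfrak{so}(d)$. A reflection of $\RR^4$ induces a map $\sigma\in\mathrm O(T_p)$ exchanging $\cQ_p$ and $\cQ_p'$. As the curvature operator is a constant on $\cQ\oplus\cQ'$, the algebraic curvature tensors $R-\sigma R$ and $D_xR$ take values in $\mathfrak{so}(d)$.

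Any algebraic curvature tensor $S$ with values in $\mathfrak{so}(d)$ vanishes. Indeed, write $T_p=T_1\oplus\dots\oplus T_4$ with $T_i\cong\RR^d$. For $x\in T_i$, $y\in T_j$ and $z\in T_l$ with $l\ne i,j$, the $T_l$-component of the Bianchi identity reads $S(x,y)z=0$, and so $S(x,y)=0$. Thus the metric is locally symmetric and $\sigma$ preserves $R_p$, which means that $\sigma\in K$.
\end{proof}

\section{Isometries of c-map spaces}

From now on $\fg$ is the algebra of germs of Killing fields at a point $p\in\bar N^c$.

\subsection{Isometries preserving the dilaton}

In this subsection $\Phi$ is the germ at $p$ of an isometry from $\bar N^c$ to $\bar N'^{c'}$, and $c,c'$ are arbitrary.

\begin{prop}\label{std:prop}
Suppose that $\Phi^*\rho'=a\rho$ for a constant $a$. If $c=0$ and $n\ge1$, suppose also that $\Phi$ maps $\cQ$ to $\cQ'$. Then $\Phi$ is standard.
\end{prop}

\begin{proof}
After composing with a dilation we have $a=1$. Comparing $|\d\rho|^2=\alpha$ on the two sides gives $c=c'$. So $\Phi$ preserves $\partial_\rho=\alpha^{-1}\grad\rho$. It is therefore the product of the identity in $\rho$ with a map $\Psi$ in the variables $(m,\phi,v)$.

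If $c\ne0$, the coefficients of $\bar g,\theta^2,h_0,h_1$ in \eqref{metric:eq} are linearly independent functions of $\rho$, so $\Psi$ preserves each of these four tensors. If $c=0$, the same argument shows that $\Psi$ preserves $\bar g$, $\theta^2$ and $h$. In that case $h_1$ is preserved as well. For $n=0$ it vanishes, and for $n\ge1$ Theorem~\ref{QK:thm} shows that $\bar g+h_1/(2\rho)$ is the part of $g^0$ orthogonal to the quaternionic span of $\grad\rho$.

The kernels of $\bar g$ and $h$ are tangent to the level sets of $m$ and $v$, respectively. Hence the $\bar M'$-component of $\Psi$ is a local diffeomorphism $f(m)$, and the $V'$-component depends only on $v$. The latter is a local isometry between the Euclidean spaces $(V,h_m)$ and $(V',h'_{f(m)})$, so it is affine, say $v\mapsto Av+w$. We have $\Psi^*\theta'=\epsilon\theta$ with $\epsilon=\pm1$. Restricting $\d\theta=2\Omega+c\,\d\d^c\cK$ to a level set of $m$ gives $A^*\Omega'=\epsilon\Omega$.

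The quadratic form $h_0$ has the linear factors $\Omega(s,\cdot)$ and $\Omega(\bar s,\cdot)$. As it is preserved, $s'(f(m))$ is proportional to $As(m)$ or to $A\bar s(m)$. Since $\gamma'(s',s')>0$, the first alternative holds if $\epsilon=1$ and the second if $\epsilon=-1$. So $(f,A)$ is a local equivalence, and $\Psi^*\theta'=\epsilon\theta$ forces $\Phi$ to have the form \eqref{standard:eq}.
\end{proof}

In terms of $r=1/\rho$ and $t=c/\rho\in(-\frac12,\infty)$ we have
\begin{equation}\label{beta:eq}
|Z|^2=\beta=\frac{r^2(1+cr)}{4(1+2cr)},\qquad|\d r|^2=16\beta,\qquad
\frac r\beta\frac{\d\beta}{\d r}=2-\frac{t}{(1+t)(1+2t)}>0.
\end{equation}

\begin{lem}\label{Z:lem}
If $\Phi_*Z=bZ'$ for a constant $b$, then $\Phi^*\rho'=|b|\rho$.
\end{lem}

\begin{proof}
After composing with a dilation we have $|b|=1$. Write $\beta_c(r)$ for the rational function in \eqref{beta:eq} and put $r'=1/\Phi^*\rho'$. Then $\beta_{c'}(r')=\beta_c(r)$. By \eqref{beta:eq}, $r'$ is a smooth function of $r$ and $|\d r'|=|\d r|$. Hence $r'=\pm r+r_0$ for a constant $r_0$, and $\beta_{c'}(\pm r+r_0)=\beta_c(r)$ is an identity of rational functions. The only double zero of $\beta_c$ and of $\beta_{c'}$ is the origin, so $r_0=0$. The sign is positive because $r,r'>0$.
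\end{proof}

\begin{cor}\label{inf:cor}
Let $X\in\fg$.
\begin{enumerate}[\normalfont(a)]
\item If $X\rho=0$ or $[X,Z]=0$, then $X\in X_B+\fh$ for some $B\in\aut(M)$.
\item If $[X,\fh]=0$, then $X\in\RR Z$.
\end{enumerate}
\end{cor}

\begin{proof}
If $[X,Z]=0$, then $X\beta=0$, and so $X\rho=0$ by \eqref{beta:eq}. If $X\rho=0$, then by Lemma~\ref{Q:lem} and Proposition~\ref{std:prop} the local flow of $X$ consists of standard maps with $a=\epsilon=1$. Differentiating, we find $B\in\aut(M)$ and $w\in V$ such that $X-X_B-Y_w$ is a function times $Z$. This field preserves $\theta$, so the function is constant. This proves (a), and (b) follows from (a) and \eqref{brackets:eq}.
\end{proof}

\subsection{The deformed case}

\begin{lem}\label{pole:lem}
There are integers $j\ge0$, $l\ge1$ and a polynomial $P(m,t)$ in $t$, with coefficients analytic on $\bar M$ and $P(\cdot,-\frac12)\not\equiv0$, such that for all $c$ the curvature of $g^c$ satisfies
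\[
|R|^2=\frac{P(m,t)}{(1+t)^j(1+2t)^l},\qquad t=\frac c\rho.
\]
\end{lem}

\begin{proof}
Choose analytic coordinates on $\bar M$. The components of $g^c$ are polynomials in $v$, $c$, $\rho$, $\rho^{-1}$, $(\rho+c)^{-1}$, $(\rho+2c)^{-1}$ with coefficients analytic in $m$. The determinant is a positive function of $m$ times a product of integer powers of $\rho$, $\rho+c$ and $\rho+2c$. So the components of the inverse metric, and hence $|R|^2$, are polynomials of the same kind. A translation and a dilation take any point of $\bar N^c$ to the point $(m,1,0,0)$ of $\bar N^t$. This gives the formula for some $j,l\ge0$. We take $l$ minimal. It remains to show that $|R|^2$ is unbounded as $t\to-\frac12$.

The surfaces on which $m$ and $v$ are constant are totally geodesic. Indeed, the $\rho$-lines are geodesics up to parametrisation, $D_ZZ=-\frac12\grad\beta$ is proportional to $\partial_\rho$, and
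\[
2g^c(D_{\partial_\rho}Z,\cdot)=\iota_{\partial_\rho}\d(\beta\theta)=(\partial_\rho\beta)\theta
\]
shows that $D_{\partial_\rho}Z$ is proportional to $Z$. The induced metric is $\d r^2/(16\beta)+\beta\,\d\phi^2$, with Gauss curvature
\begin{equation}\label{sec:eq}
-8\,\frac{\d^2\beta}{\d r^2}=-2-\frac2{(1+2t)^3}.
\end{equation}
This is a sectional curvature of $g^c$, and it is unbounded as $t\to-\frac12$.
\end{proof}

Note that the metrics with $c<0$ have served to locate a pole of a rational function which also describes the metrics with $c>0$. The next result is the main step in the deformed case.

\begin{prop}\label{rho:prop}
If $c\ne0$, then $X\rho=0$ for every $X\in\fg$.
\end{prop}

\begin{proof}
Let $m$ be the projection of $p$, and let $\partial_1,\dots,\partial_{2n}$ be analytic coordinate fields near $m$. Let $\KK$ be the field of fractions of the ring of real-analytic germs on $\bar M$ at $m$. We regard $\KK(\rho)$ as a field of meromorphic germs at $p$. It is closed under the symmetric pairing
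\begin{equation}\label{Gamma:eq}
\Gamma(f_1,f_2):=\langle\d f_1,\d f_2\rangle=\alpha\,\partial_\rho f_1\,\partial_\rho f_2+\frac\rho{\rho+c}\sum\bar g^{ij}\,\partial_if_1\,\partial_jf_2.
\end{equation}
Because $X$ is Killing, the subfield
\[
\cJ=\{f\in\KK(\rho)\mid Xf=0\}
\]
is closed under $\Gamma$. It contains $\RR$ and, by Lemma~\ref{pole:lem}, the function $F=|R|^2$.

It suffices to show that $\d\rho$ is a $\KK(\rho)$-linear combination of differentials of elements of $\cJ$. Suppose it is not. By linear algebra there is then a derivation
\[
\delta=\partial_\rho+\sum b_i\partial_i,\qquad b_i\in\KK(\rho),
\]
which annihilates $\cJ$. Put $u=\rho+2c$ and embed $\KK(\rho)=\KK(u)$ in the field $\KK((u))$ of formal Laurent series. We write $O(u^k)$ for an element of $u^k\KK[[u]]$. Both $\Gamma$ and $\delta$ extend to $\KK((u))$ by the same formulas, and there is a fixed integer $d$ such that $\delta(O(u^k))=O(u^{k-d})$ for all $k$. The real rational function
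\[
\psi(u):=\frac1\alpha=\frac{u}{4(u-2c)^2(u-c)}=-\frac{u}{16c^3}+O(u^2)
\]
has a simple zero at $u=0$, while $\rho/(\rho+c)$ is regular there.

Since $1+2t=u/\rho$, Lemma~\ref{pole:lem} says that $F$ is $u^{-l}$ times a unit of $\KK[[u]]$, with $l\ge1$. Hence $\partial_\rho F/F=-l/u+O(1)$ and $\partial_iF/F=O(1)$. By \eqref{Gamma:eq},
\[
q:=-\frac{16c^3l^2F^2}{\Gamma(F,F)}=u^3+O(u^4).
\]
This element of $\cJ$ has a cube root $y_2=u+O(u^2)$ in $\KK[[u]]$. From $\d y_2=\frac{y_2}{3q}\d q$ we see that the field $\cJ(y_2)$ is again closed under $\Gamma$ and annihilated by $\delta$.

We claim that $\cJ(y_2)$ contains an element $y_k=u+O(u^k)$ for every $k\ge2$. Suppose $y_k=u+bu^k+O(u^{k+1})$ has been found, where $b\in\KK$. Then $\partial_iy_k=O(u^k)$, and therefore
\begin{align*}
\Gamma(y_k,y_k)&=\psi(u)^{-1}\big(1+2kb\,u^{k-1}+O(u^k)\big),\\
\psi(y_k)&=\psi(u)\big(1+b\,u^{k-1}+O(u^k)\big).
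\end{align*}
It follows that
\[
y_{k+1}:=y_k-\frac{y_k}{2k+1}\big(\psi(y_k)\Gamma(y_k,y_k)-1\big)=u+O(u^{k+1}).
\]
This element lies in $\cJ(y_2)$, which proves the claim. But now $0=\delta y_k=1+O(u^{k-d})$, which is impossible for $k>d$.
\end{proof}

\subsection{The undeformed case}

Let $c=0$. After a translation we may assume that $p=(m,\rho,0,0)$. The dilations are now isometries, generated by
\[
E=-2\rho\,\partial_\rho-2\phi\,\partial_\phi-\partial_v,\qquad[E,Y_w]=Y_w,\quad[E,Z]=2Z,\quad[E,X_B]=0,
\]
where $\partial_v$ is the position vector field of $V$. The dual one-form is
\[
E^\flat=-\frac{\d\rho}{2\rho}-\frac{\phi}{2\rho^2}\,\theta-\frac1{2\rho}\,h(v,\d v),
\]
and its differential vanishes at $p$. So $E$ has jet $(e,0)$, where $e$ is a unit vector, and
\begin{equation}\label{e:eq}
(\d\log|Z|^2)_p=4\langle e,\cdot\rangle.
\end{equation}

The next two lemmas go back to \cite{dWVP,dWVVP}, where the fields of negative degree are called hidden symmetries. We give proofs in the form needed here.

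\begin{lem}\label{grading:lem}
The operator $\ad_E$ is diagonalisable, with eigenspace decomposition $\fg=\fg_{-2}\oplus\fg_{-1}\oplus\fg_0\oplus\fg_1\oplus\fg_2$, where
\[
\fg_2=\RR Z,\qquad\fg_1=\{Y_w\mid w\in V\},\qquad\fg_0=\RR E\oplus\{X_B\mid B\in\aut(M)\}.
\]
The symmetric operator $L=R(e,\cdot)e$ is positive semidefinite. For $j\neq0$, evaluation at $p$ maps $\fg_j$ injectively into $\ker(L-j^2)$, and bijectively if $j>0$.
\end{lem}

\begin{proof}
By \eqref{jet:eq} we have $(\ad_E^2X)_p=LX_p$. Hence $L=4$ on $\RR Z_p$ and $L=1$ on $V\subset T_p$. The submanifold $\{v=0\}$ is totally geodesic, being the fixed set of the isometry $v\mapsto-v$. It is the Riemannian product of $\bar M$ with a surface tangent to $e$. So $L=0$ on $\RR e\oplus T_m\bar M$, and we have found all eigenspaces of $L$.

Let $\fg_\lambda\subset\fg\otimes\CC$ be a generalised eigenspace of $\ad_E$. Evaluation maps it into $\ker(L-\lambda^2)$. Suppose that $\lambda\ne0$ and that this map has a non-zero kernel. The kernel is $\ad_E^2$-invariant, so it contains some $X\ne0$ with $\ad_E^2X=\lambda^2X$. As $\ad_E+\lambda$ is invertible on $\fg_\lambda$, we get $[E,X]=\lambda X$. Then \eqref{jet:eq} gives $\lambda(DX)_p=R(e,X_p)=0$, so $X=0$, a contradiction.

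Thus evaluation is injective on $\fg_\lambda$ for $\lambda\ne0$. It follows that $\lambda\in\{\pm1,\pm2\}$ and $\ad_E^2=\lambda^2$ on $\fg_\lambda$, whence $\ad_E=\lambda$ there. It also follows that $\fg_1$ and $\fg_2$ are as stated. Finally, $[\fg_0,\fg_2]\subset\fg_2$, so every element of $\fg_0$ commutes with $Z$ after subtracting a multiple of $E$. Corollary~\ref{inf:cor} now gives the description of $\fg_0$.
\end{proof}

If $X\in\fg_j$ and $X^-\in\fg_{-j}$, $j\ne0$, have the same value $x$ at $p$, then \eqref{jet:eq} shows that
\begin{equation}\label{opposite:eq}
(DX)_p=j^{-1}R(e,x)=-(DX^-)_p.
\end{equation}

\begin{lem}\label{unimod:lem}
If $\tr\ad_E=0$, then $\bar N^0$ is locally symmetric.
\end{lem}

\begin{proof}
We have $\dim\fg_{-j}\le\dim\fg_j$ for $j=1,2$, and the hypothesis forces equality. Let $W\subset T_p$ be the space of vectors $x$ such that $(x,0)$ is the jet of a Killing field. It is $K$-invariant. Taking sums and differences in \eqref{opposite:eq}, we see that $W$ contains $V$ and $Z_p$, besides $e$, and that $(0,(DY_w)_p)$ is the jet of an element of $\fk$. Hence $W$ also contains
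\[
(D_{Y_w}Y_w)_p=-\tfrac12\grad_p|Y_w|^2.
\]
A vector $y\perp W$ therefore lies in $T_m\bar M$ and satisfies $(\partial_yh)(w,w)=0$ for all $w$. By Lemma~\ref{imm:lem}, $W=T_p$.

For a Killing field $X$ with jet $(x,0)$ we have $D_xR=(\mathcal L_XR)_p=0$. So $DR$ vanishes at $p$ and on its local orbit, which is open. By analyticity it vanishes everywhere.
\end{proof}

We can now compare two c-map presentations of the same metric. The maximisation below is modelled on Hunt's proof of the conjugacy of maximal tori.

\begin{prop}\label{conj:prop}
Let $\Phi$ be the germ at $p$ of an isometry from $\bar N^0$ to $\bar N'^0$. Then $\Phi\circ\kappa$ is standard for some $\kappa\in K$.
\end{prop}

\begin{proof}
Using translations, we may assume that the coordinates $\phi$ and $v$ vanish at $p$ and at $\Phi(p)$. If $n\ge1$, Lemma~\ref{Q:lem} allows us to assume that $\Phi$ maps $\cQ$ to $\cQ'$. This remains true if we compose with an element of the identity component $K^0$.

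Pull back the fields $E'$, $Z'$ and the grading of Lemma~\ref{grading:lem} from $\bar N'^0$ by $\Phi$. We get a second grading $\fg=\bigoplus\fg'_j$, defined by a field $E'$ with jet $(e',0)$. Since $K^0$ is compact, we may assume that $\langle e,e'\rangle$ is maximal among all the maps $\Phi\circ\kappa$, $\kappa\in K^0$. For every jet $(0,\Xi)$ of an element of $\fk$, the function $\tau\mapsto\langle e,\exp(\tau\Xi)e'\rangle$ is then maximal at $0$. Thus
\begin{equation}\label{max:eq}
\langle\Xi e,e'\rangle=0,\qquad\langle\Xi e,\Xi e'\rangle\ge0.
\end{equation}

\emph{Step 1: $E$ and $E'$ commute.} By \eqref{jet:eq}, $U=[E,E']$ has jet $(0,R(e,e'))$. The first relation in \eqref{max:eq} gives $\langle Le',e'\rangle=0$. As $L$ is semidefinite, $R(e,e')e=Le'=0$, and so $[E,U]=0$ by \eqref{jet:eq}. Consequently
\[
\tr(\ad_U^2)=\tr\big(\ad_{E'}[\ad_U,\ad_E]\big)=0.
\]
Since $U\in\fk$, the operator $\ad_U$ is skew-symmetric for a $K$-invariant scalar product on $\fg$, so it vanishes. By Corollary~\ref{inf:cor}(b), $U\in\RR Z\cap\fk=0$. In particular, $\ad_{E'}$ preserves $\fg_1$ and $\fg_2$.

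\emph{Step 2: $\ad_{E'}$ has no negative eigenvalue on $\fg_1$ or $\fg_2$.} Suppose that $0\ne X\in\fg_j\cap\fg'_\mu$ with $j>0>\mu$, and let $(x,\Xi)$ be its jet. Then $x\ne0$, $\Xi e=jx$ and $\Xi e'=\mu x$. By Lemma~\ref{grading:lem} for the second grading, some $X^-\in\fg'_{-\mu}$ also has the value $x$ at $p$. By \eqref{opposite:eq}, the field $\frac12(X-X^-)$ has jet $(0,\Xi)$. But $\langle\Xi e,\Xi e'\rangle=j\mu|x|^2<0$, contrary to \eqref{max:eq}.

\emph{Step 3: $Z'\in\RR Z$.} By Step~2, $[E',Z]=kZ$ with $k\in\{0,1,2\}$. As $E'$ is Killing, $E'\log|Z|^2=2k$, so $k=2\langle e,e'\rangle$ by \eqref{e:eq}. This expression is symmetric in the two presentations, and therefore $[E,Z']=kZ'$ as well. The bracket $\fg_1\times\fg_1\to\fg_2$ is non-degenerate. Hence the spectrum of $\ad_{E'}$ on $\fg_1$ is invariant under $\mu\mapsto k-\mu$.

If $k=0$, Step~2 shows that this spectrum is $\{0\}$. Then $E'$ commutes with $\fh$, so $E'\in\RR Z\cap\fg_0=0$, which is absurd. If $k=1$, then $Z'\in\fg_1$ is an eigenvector of $\ad_{E'}$ with eigenvalue $2$. Then $-1$ is also an eigenvalue on $\fg_1$, contrary to Step~2. Hence $k=2$ and $Z'\in\fg_2=\RR Z$.

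Lemma~\ref{Z:lem} and Proposition~\ref{std:prop} now show that $\Phi$ is standard.
\end{proof}

\subsection{Classification and consequences}

The two cases combine to give the main result.

\begin{thm}\label{main:thm}
Let $\bar N^c$ and $\bar N'^{c'}$ be the c-map spaces of PSK domains $\bar M$ and $\bar M'$, where $c,c'\in\RR$. Let $p\in\bar N^c$ and $p'\in\bar N'^{c'}$ lie over $m$ and $m'$. There is a germ of an isometry $\Phi$ with $\Phi(p)=p'$ if and only if
\[
\frac{c}{\rho(p)}=\frac{c'}{\rho'(p')}
\]
and there is a local equivalence $(f,A)$ with $f(m)=m'$. More precisely:
\begin{enumerate}[\normalfont(a)]
\item If $c\ne0$ or $c'\ne0$, then every such $\Phi$ is of the form \eqref{standard:eq}.
\item If $c=c'=0$, then every such $\Phi$ is of the form \eqref{standard:eq} after composition with the germ of an isometry fixing $p$.
\end{enumerate}
\end{thm}

\begin{proof}
For (a) we may assume $c\ne0$, passing to $\Phi^{-1}$ if necessary. By Proposition~\ref{rho:prop} and Corollary~\ref{inf:cor}(a), $Z$ is central in $\fg$. So $\Phi_*Z$ commutes with all germs of Killing fields at $p'$, and it lies in $\RR Z'$ by Corollary~\ref{inf:cor}(b). By Lemma~\ref{Z:lem} and Proposition~\ref{std:prop}, $\Phi$ is standard. Part (b) is Proposition~\ref{conj:prop}.

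Standard maps preserve $c/\rho$ and cover local equivalences, so the two conditions are necessary. If they hold, put $a=\rho'(p')/\rho(p)$ in \eqref{standard:eq}, and choose $w$ and the constant in $\chi$ so that $\Phi(p)=p'$.
\end{proof}

The extra composition in (b) cannot be omitted. For $n=0$ the space $\bar N^0$ is the complex hyperbolic plane, whose isotropy group is transitive on unit vectors, while standard maps fixing $p$ also fix $e$.

\begin{cor}\label{group:cor}
Let $c\ne0$. The Killing fields on any connected open subset of $\bar N^c$ are exactly the fields $X_B+Y_w+\tau Z$ with $B\in\aut(M)$, $w\in V$, $\tau\in\RR$. They form the Lie algebra $\aut(M)\ltimes\mathfrak{heis}_{2n+3}$, whose centre is $\RR Z$. The isometries of $\bar N^c$ are exactly the maps \eqref{standard:eq} with $a=1$ and $(f,A)\in\Aut^\pm(M)$, so there is an exact sequence
\[
1\longrightarrow\Heis_{2n+3}\longrightarrow\Isom(\bar N^c,g^c)\longrightarrow\Aut^\pm(M)\longrightarrow1.
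\]
\end{cor}

\begin{proof}
The claims on Killing fields follow from Proposition~\ref{rho:prop}, Corollary~\ref{inf:cor} and analyticity. An isometry $\Phi$ is standard near every point, with $a=1$ because $ac=c$. The data $A$ and $w$ are locally constant, hence constant. The $\bar M$-component of $\Phi$ is constant on the connected fibres of $\bar N^c\to\bar M$, so it defines a map $f\colon\bar M\to\bar M$. The same applies to $\Phi^{-1}$, so $f$ is a diffeomorphism and $(f,A)\in\Aut^\pm(M)$. Conversely, every self-equivalence lifts by \eqref{standard:eq}, and the lifts of the identity are the translations.
\end{proof}

For example, if $\bar M$ is the complex hyperbolic space with quadratic prepotential, then $\aut(M)=\mathfrak u(1,n)$ \cite{CST21}. Thus the one-loop deformation of $\mathrm{SU}(n+1,2)/\mathrm S(\mathrm U(n+1)\times\mathrm U(2))$ has the full Killing algebra $\mathfrak u(1,n)\ltimes\mathfrak{heis}_{2n+3}$.

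\begin{cor}\label{coh:cor}
Let $p\in\bar N^c$ lie over $m$, and let $k$ be the codimension of $\{\bar B_m\mid B\in\aut(M)\}$ in $T_m\bar M$. Then the codimension of $\{X_p\mid X\in\fg\}$ in $T_p\bar N^c$ is $k+1$ if $c\ne0$, and $k$ if $c=0$. In particular, $\bar N^c$ is locally homogeneous if and only if $c=0$ and $\aut(M)$ is infinitesimally transitive on $\bar M$.
\end{cor}

\begin{proof}
For $c\ne0$ this follows from Corollary~\ref{group:cor}. For $c=0$, the values of $E$ and $\fh$ span the tangent space to the fibre of $\bar N^0\to\bar M$. By Lemma~\ref{grading:lem}, the values of $\fg_{-1}$ and $\fg_{-2}$ at $p=(m,\rho,0,0)$ are tangent to the fibre too, and those of $\fg_0$ project onto $\{\bar B_m\}$.
\end{proof}

We conclude with two consequences for complete manifolds. The completeness assertion in the first one is due to \cite{CHM} for $c=0$. For $c>0$ it was proved in \cite{CDS} for cubic prepotentials and for regular boundary behaviour.

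\begin{cor}
Let $\bar M$ and $\bar M'$ be complete PSK domains and $c,c'\ge0$. Then $\bar N^c$ and $\bar N'^{c'}$ are complete. They are isometric if and only if $\bar M$ and $\bar M'$ are equivalent and $c,c'$ are both zero or both positive.
\end{cor}

\begin{proof}
Consider a curve of finite length in $\bar N^c$. Since $g^c\ge\bar g+\d\rho^2/(4\rho^2)$, its component $(m,\rho)$ has finite length and stays in a compact set. There the last two terms of \eqref{metric:eq} dominate a fixed Euclidean metric on $V$, so $v$ has finite length. Also $\beta$ is bounded below, so $|\theta|$ is integrable along the curve, and hence $\phi$ is bounded. The curve thus stays in a compact set, which proves completeness.

An isometry gives a local equivalence $(f,A)$ and the condition on $c,c'$ by Theorem~\ref{main:thm}. As $\bar M$ and $\bar M'$ are complete, simply connected and analytic, $f$ extends to a global isometry \cite[Chapter~VI]{KN}. The relation between $s'\circ f$ and $s$ persists by analyticity. The converse is \eqref{standard:eq}.
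\end{proof}

\begin{cor}\label{vol:cor}
Let $Q$ be a complete connected quaternionic K\"ahler manifold of finite volume. If a non-empty open subset of $Q$ is isometric to an open subset of a c-map space $\bar N^c$, then $c=0$ and $Q$ is locally symmetric.
\end{cor}

\begin{proof}
Being Einstein, $Q$ is real-analytic \cite[Chapter~5]{Besse}. The algebra of Killing fields of its universal cover $\tilde Q$ is therefore identified with $\fg$. We are given an isometric embedding of a product $I\times\Sigma$ into $\tilde Q$, where $I\subset I_c$ is an interval and $\Sigma\subset\bar M\times\RR\times V$ is open and connected. Prolonging the images of the $\rho$-lines as geodesics, we extend it to an analytic map $\Psi\colon I_c\times\Sigma\to\tilde Q$. By analyticity $\Psi$ is a local isometry.

Suppose $c<0$. The $\rho$-lines reach $\rho=-2c$ after finite length, and the sectional curvature \eqref{sec:eq} is unbounded along them. This contradicts the completeness of $\tilde Q$.

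Suppose $c>0$. By Corollary~\ref{group:cor}, every isometry of $\tilde Q$ maps the global extension of $Z$ to a constant multiple of itself. So the unit vector field $\nu$ in the direction of $\grad|Z|^2$, defined where this gradient is non-zero, descends to an open subset of $Q$. Its pullback by $\Psi$ is $-\sqrt\alpha\,\partial_\rho$. Since $\sqrt2\rho\le\sqrt\alpha\le2\rho$, its flow exists for all times on the image of $\Psi$. By \eqref{metric:eq}, on this image
\[
\dv\nu=-\sqrt\alpha\;\partial_\rho\log\left(\Big(\frac{\rho+c}{\rho^2}\Big)^n\sqrt\beta\;\frac{\rho+2c}{\rho^2}\right)\ge\frac{\sqrt\alpha}{\rho}\ge\sqrt2.
\]
The flow of $\nu$ therefore produces open subsets of $Q$ of arbitrarily large volume, a contradiction.

Hence $c=0$. By Lemma~\ref{unimod:lem} and analyticity, it suffices to show that the linear form $\eta(X)=\tr\ad_X$ on $\fg$ vanishes. Suppose it does not. We use the so-called mean curvature vector from the theory of homogeneous spaces, cf.\ \cite[Chapter~7]{Besse}. The form $\eta$ is invariant under $G=\Isom(\tilde Q)$ and vanishes on all isotropy algebras, as the isotropy groups are compact. On the open set $O\subset\tilde Q$ where the $G$-orbits have maximal dimension, there is thus a unique vector field $H$ tangent to the orbits with
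\[
\langle H,X\rangle=\eta(X)\quad\text{for all }X\in\fg.
\]
It is smooth, $G$-invariant and nowhere zero. It is complete, because it restricts to an invariant field on each orbit.

Fix $q\in O$, with isotropy algebra $\fk_q$, and choose an $\ad_{\fk_q}$-invariant complement $\mathfrak m$ of $\fk_q$ in $\fg$. Let $(X_i)$ be a basis of $\mathfrak m$ which is orthonormal at $q$. Write $H=\sum f_iX_i$ near $q$ and put $Y=\sum f_i(q)X_i$. The equation $[X_j,H]=0$ gives $\sum_i(X_jf_i)X_i=[Y,X_j]$ at $q$. Since $[Y,\fk_q]\subset\mathfrak m$, we obtain
\[
(\dv H)_q=\sum_j(X_jf_j)(q)=\sum_j\langle[Y,X_j],X_j\rangle_q=\eta(Y)=|H_q|^2>0.
\]
The time-one flow of $H$ thus descends to a diffeomorphism of the image of $O$ in $Q$ whose Jacobian is everywhere greater than one. This is impossible, since that image has finite positive volume.
\end{proof}

\end{document}
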